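\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Heights of modular polynomials in genus one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the second term in Cohen's asymptotic formula for the height of the classical modular polynomial, with a power saving error. As an application, we prove the bounds conjectured by Br\"oker and Sutherland for all large primes. We also prove two-term asymptotic formulas in genus two, for the equations of Humbert surfaces and for Siegel modular polynomials.
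\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1984, Cohen \cite{Coh84} found the order of growth of the coefficients of the modular polynomial $\Phi_N(X,Y)$. Her formula gives the logarithmic height of $\Phi_N$ up to an error bounded by a constant times the degree. This error is smaller than the main term only by a factor of $\log N$.

Explicit bounds for the error were later obtained by Br\"oker and Sutherland \cite{BS10} for prime $N$, and by Breuer, Gij\'on G\'omez, and Pazuki \cite{BP24,BGP25} for all $N$. The known upper and lower bounds still differ by a multiple of the degree. In genus two, Kieffer \cite{Kie22} proved upper bounds for the heights of modular equations, but we know of no asymptotic formula.

Our purpose is to compute these heights with an error of smaller order than the degree. We do so for $\Phi_N$, for the equations of Humbert surfaces, and for Siegel modular polynomials.

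\subsection{Classical modular polynomials}

The \emph{height} $h(P)$ of a polynomial is the logarithm of the largest absolute value of its coefficients. Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$ be the degree of $\Phi_N$ in either variable, and set
\[
\lambda_N=\sum_{p^n\parallel N}\frac{p^n-1}{p^{n-1}(p^2-1)}\,\log p .
\]
Cohen's theorem is equivalent to $h(\Phi_N)=\psi(N)(6\log N-12\lambda_N+O(1))$.

For $z=x+iy$ in the upper half-plane $\HH$, let $g_1(z)=-\log(|\Delta(z)|y^6)$, where $\Delta=q\prod(1-q^n)^{24}$. Define
\[
M_1=\max_{|j(z)|=1}g_1(z),\qquad
c_0=12\Big(\gamma-\log 2-\frac{\zeta'(2)}{\zeta(2)}\Big)-6,\qquad C_1=2M_1+c_0 .
\]
We will see that $C_1=11.8538\ldots$

\begin{bigtheorem}\label{A}
For every $\epsilon>0$ we have
\[
h(\Phi_N)=\psi(N)\big(6\log N-12\lambda_N+C_1\big)+O_\epsilon\big(N^{39/64+\epsilon}\big).
\]
In particular, as $\ell\to\infty$ through the primes,
\[
\frac{h(\Phi_\ell)-6\ell\log\ell}{\ell}\longrightarrow C_1 .
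\]
Moreover, $h(\Phi_\ell)<6\ell\log\ell+12\ell$ for every prime $\ell>10^5$.
\end{bigtheorem}

\begin{remark}
Br\"oker and Sutherland \cite{BS10} tabulated $h(\Phi_\ell)$ for $\ell\le 3600$. They conjectured that the quotient above has lower limit greater than $11.8$, and that it is at most $12$ for $\ell>30$. Theorem \ref{A} proves the first assertion, and proves the second for $\ell>10^5$. We have not checked the primes between $3600$ and $10^5$.
\end{remark}

\subsection{Humbert polynomials}

Let $J_2,J_4,J_6,J_8,J_{10}$ be Igusa's arithmetic invariants of a curve of genus two \cite{Igu60}. As coordinates on the Siegel threefold $\Sp_4(\Z)\backslash\HH_2$ we use
\[
x_1=J_4/J_2^2,\qquad x_2=J_8/J_2^4,\qquad x_3=J_{10}/J_2^5 .
\]
Let $\chi_{10}$ and $\chi_{12}$ be the cusp forms of weights $10$ and $12$, scaled to have coprime integer Fourier coefficients. The analogues of $g_1$ and $M_1$ are
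\[
g_2(Z)=-\frac12\log\Big(\Big|\frac{\chi_{12}(Z)}{\chi_{10}(Z)}\Big|\det\mathrm{Im}(Z)\Big),
\qquad M_2=\max_{|x_1|=|x_2|=|x_3|=1}g_2 .
\]

Let $D$ be the discriminant of a real quadratic field, with quadratic character $\chi_D$. The Humbert surface of invariant $D$ parametrizes principally polarized abelian surfaces with real multiplication by the ring of integers of $\Q(\sqrt D)$. Denote by $H_D\in\Z[x_1,x_2,x_3]$ its reduced equation, scaled to have coprime coefficients, and set
\begin{equation}\label{weight}
k_D=720\,\zeta_{\Q(\sqrt D)}(-1)=\frac{30}{\pi^2}\,D^{3/2}L(2,\chi_D).
\end{equation}

\begin{bigtheorem}\label{B}
As $D\to\infty$ we have
\[
h(H_D)=k_D\Big(\frac12\log D+\frac{L'(2,\chi_D)}{L(2,\chi_D)}+C_2+o(1)\Big),
\]
where
\[
C_2=M_2+\gamma-\log 2-\frac43-2\,\frac{\zeta'(4)}{\zeta(4)} .
\]
\end{bigtheorem}

\subsection{Siegel modular polynomials}

Fix a nonconstant $\xi\in\Q(x_1,x_2,x_3)$. Write $\xi=F_1/F_0$, where $F_0$ and $F_1$ are modular forms of the same even weight $k$, without a common factor in the ring of even weight forms. Scale them so that their Fourier coefficients, taken together, are coprime integers.

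For a prime $\ell$, consider $\prod_{A'}(t-\xi(A'))$, where $A'$ runs over the $(\ell+1)(\ell^2+1)$ quotients of the generic abelian surface by maximal isotropic subgroups of its $\ell$-torsion. Clearing denominators gives the \emph{Siegel modular polynomial}
\[
\Xi_\ell\in\Z[x_1,x_2,x_3][t],
\]
whose coefficients have no common factor in $\Z[x_1,x_2,x_3]$.

\begin{bigtheorem}\label{C}
As $\ell\to\infty$ through the primes we have
\[
h(\Xi_\ell)=k\,\ell^3\log\ell+C_\xi\,\ell^3+o(\ell^3),
\]
where
\[
C_\xi=kM_2+\max_{|t|=1}\int_{\Sp_4(\Z)\backslash\HH_2}\log\|tF_0-F_1\|\,d\mu .
\]
\end{bigtheorem}

\begin{remark}
By Gelfond's inequality, a birational change of the coordinates $x_i$ changes these heights by at most a constant times the degree. The leading terms in Theorems \ref{B} and \ref{C} are therefore the same for every system of invariants. In particular, the order of magnitude $\ell^3\log\ell$ in Kieffer's upper bound \cite{Kie22} is optimal.
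\end{remark}

\subsection{Idea of the proof}

Up to a negligible error, the height of a polynomial is the logarithm of its maximum on the unit torus. Each of our polynomials is a modular form divided by a power of a fixed form. We show that the logarithm of its Petersson norm, divided by the weight, is nearly constant, and we compute the constant.

There are two things to prove. The first is arithmetic: we must know which multiple of the modular form corresponds to the primitive polynomial. It is the multiple whose divisor on the integral model has no vertical components. As in the work of Howard and Madapusi Pera \cite[\S 8.2]{HM20}, we detect vertical components on $q$-expansions. For a Humbert surface the correct multiple is a Borcherds product.

The second is analytic. Mean values of the functions in question are known. Rohrlich \cite{Roh84} computed them on the modular curve, Autissier \cite{Aut03} found the Arakelov height of the Hecke correspondences, and Kudla \cite{Kud03} and Bruinier--K\"uhn \cite{BK03} integrated the logarithms of Borcherds products. Apart from $M_1$ and $M_2$, the terms in Theorems \ref{A} and \ref{B} are the ones these formulas suggest. What we add is the passage from a mean value to a maximum on a set of measure zero, with a loss of smaller order than the degree.

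In genus one we combine the spectral gap for Hecke operators with a smoothing of the Green function, modeled on an argument of Elkies \cite[Chapter VI]{Lan88}. In genus two we combine equidistribution with the compactness properties of plurisubharmonic functions. For Humbert surfaces the constant comes from an exact formula for the averages of a Borcherds product along horospheres.

\subsection{Organization of the paper}

We prove Theorem \ref{A} in \S\ref{s:curve}, which is independent of the later sections. In \S\ref{s:heights} we reduce the computation of heights in genus two to a question of $L^1_\loc$ convergence. We establish this convergence for Borcherds products in \S\ref{s:humbert} and for Hecke translates in \S\ref{s:siegel}, proving Theorems \ref{B} and \ref{C}.

\subsection{Notation and conventions}

Throughout, $\gamma$ is Euler's constant, $e(z)=e^{2\pi iz}$, and $\mu$ is the invariant probability measure on the modular variety under discussion. For $Z=X+iY\in\HH_2$ we set $y=(\det Y)^{1/2}$. The norm of a Siegel modular form of weight $k$ is $\|F\|=|F|\,y^k$.

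We write $\T$ for the unit torus in $(\C^\times)^r$, and $|P|_\T$ for the maximum on $\T$ of the absolute value of a Laurent polynomial. If $P$ has $n$ monomials, then
\begin{equation}\label{torus}
h(P)\le\log|P|_\T\le h(P)+\log n .
\end{equation}

\section{The modular curve}\label{s:curve}

In this section $\Gamma=\mathrm{PSL}_2(\Z)$. Let $L^2_0\subset L^2(\Gamma\backslash\HH,\mu)$ be the orthogonal complement of the constants, and let $\LL=-y^2(\partial_x^2+\partial_y^2)$. We refer to \cite{Iwa02} for the spectral theory of $\LL$.

\subsection{The Green function}

Define
\[
G(z,w)=-\log|j(z)-j(w)|+g_1(z)+g_1(w)+c_0 .
\]
For $w$ in a compact set, $G(z,w)=-6\log y+O(1)$ as $y\to\infty$. Since $d\mu=3\,dx\,dy/(\pi y^2)$, we have
\begin{equation}\label{laplace}
\LL\, G(\cdot,w)=6(\delta_w-1),
\end{equation}
where $\delta_w$ is the Dirac distribution relative to $\mu$. The following is a form of Rohrlich's formula \cite{Roh84}. We include the proof in order to fix the constant.

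\begin{proposition}\label{mean}
For every $w$ we have $\int G(z,w)\,d\mu(z)=0$.
\end{proposition}

\begin{proof}
By (\ref{laplace}) and the symmetry of $G$, the integral is a harmonic function of $j(w)\in\C$. It therefore suffices to show that it tends to $0$ as $v=\mathrm{Im}(w)\to\infty$.

Let $\mathcal F_v$ be the part of the standard fundamental domain with $y<v$, so that $\mu(\mathcal F_v)=1-3/(\pi v)$. Let $E(z,s)$ be the Eisenstein series with constant term $y^s+\varphi(s)y^{1-s}$. Kronecker's limit formula and Green's formula give
\begin{align*}
\frac{\pi}{3}E(z,s)&=\frac1{s-1}+\frac{c_0+6+g_1(z)}6+O(s-1),\\
\frac{\pi}{3}\int_{\mathcal F_v}E(z,s)\,d\mu&=\frac{v^{s-1}}{s-1}-\varphi(s)\frac{v^{-s}}{s}.
\end{align*}
Comparing constant terms at $s=1$ yields
\[
\int_{\mathcal F_v}g_1\,d\mu=6\log v-c_0-6+o(1).
\]

Uniformly for $z$ in the fundamental domain, we have
\[
j(z)-j(w)=\big(e(-z)-e(-w)\big)(1+o(1)).
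\]
The average of $\log|e(-z)-e(-w)|$ over $x$ is $2\pi\max(y,v)$, and the average of $g_1(z)$ is $2\pi y-6\log y$. Hence
\begin{align*}
\int\big(\log|j(z)-j(w)|-g_1(z)\big)\,d\mu(z)
&=2\pi v\,\mu(\mathcal F_v)-\int_{\mathcal F_v}g_1\,d\mu+o(1)\\
&=2\pi v-6\log v+c_0+o(1).
\end{align*}
The last expression is $g_1(w)+c_0+o(1)$.
\end{proof}

Suppose $f$ is bounded with compact support. Then $\mathbf Gf=\int G(\cdot,w)f(w)\,d\mu(w)$ lies in $L^2_0$ and satisfies $\LL\mathbf Gf=6(f-\int f\,d\mu)$. The operator $\LL$ is essentially self-adjoint, and is invertible on $L_0^2$. Thus $G$ is the kernel of the bounded nonnegative operator $\mathbf G$ that kills the constants and equals $6\LL^{-1}$ on $L^2_0$.

\subsection{Hecke operators}

Let $\mathcal C_N$ be the set of the $\psi(N)$ integer matrices $\beta=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $0\le b<d$, and $\gcd(a,b,d)=1$. Define
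\[
T_Nf(z)=\frac1{\psi(N)}\sum_{\beta\in\mathcal C_N}f(\beta z).
\]
On functions of two variables we let $T_N$ act in the first variable.

\begin{lemma}\label{identity}
We have
\[
\frac{\log|\Phi_N(j(z),j(w))|}{\psi(N)}
=6\log N-12\lambda_N+g_1(z)+g_1(w)+c_0-T_NG(z,w).
\]
\end{lemma}

\begin{proof}
It suffices to prove that $T_Ng_1=g_1+6\log N-12\lambda_N$, an identity found in \cite{Aut03}. The product $\prod_\beta\Delta(\beta z)$ is a modular form of weight $12\psi(N)$ without zeros on $\HH$, and its leading coefficient is a root of unity. Its absolute value is therefore $|\Delta(z)|^{\psi(N)}$, and so
\[
T_Ng_1-g_1=\frac6{\psi(N)}\sum_\beta\log\frac da=6\log N-\frac{12}{\psi(N)}\sum_\beta\log a .
\]
The average of $\log a$ is an additive function of $N$. If $N=p^n$ and $1\le i\le n$, exactly $p^{n-i}$ of the matrices have $p^i\mid a$. Summing over $i$ shows that the average is $\lambda_N$.
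\end{proof}

Let $\theta_N$ be the norm of $T_N$ on $L^2_0$. By the theorem of Kim and Sarnak \cite{KS03}, the Satake parameters at $p$ of a Maass cusp form have absolute value at most $p^{7/64}$. On the continuous spectrum they have absolute value $1$. Therefore
\begin{equation}\label{gap}
\theta_N\ll_\epsilon N^{-25/64+\epsilon},\qquad
\theta_\ell\le\ell^{-25/64}+\ell^{-39/64}\quad\text{for $\ell$ prime}.
\end{equation}
Suppose $\mathbf K$ is a bounded nonnegative function of $\LL$ that kills the constants. Its square root commutes with $T_N$ and has image in $L^2_0$, so
\begin{equation}\label{CS}
|\langle T_N\mathbf Kf_1,f_2\rangle|\le\theta_N\,\langle\mathbf Kf_1,f_1\rangle^{1/2}\,\langle\mathbf Kf_2,f_2\rangle^{1/2}.
\end{equation}

\subsection{The constant}

The function $g_1$ is studied in detail in \cite{BMR18}, in connection with the Faltings height. We need only the following evaluation.

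\begin{lemma}\label{numerics}
We have $M_1=6.20275\ldots$ and $C_1=11.8538\ldots$ Moreover,
\begin{equation}\label{jprime}
y\,|j'(z)|=2\pi\,|j(z)|^{2/3}\,|j(z)-1728|^{1/2}\,e^{-g_1(z)/6}.
\end{equation}
\end{lemma}

\begin{proof}
The identity (\ref{jprime}) follows from $j'=-2\pi iE_4^2E_6/\Delta$.

Let $\rho=e(1/3)$ and $J=j/1728$. As functions of $J$, the forms $\eta^2$ and $z\eta^2$ span the solutions of the hypergeometric equation with parameters $(\frac1{12},\frac1{12};\frac23)$. Set
\[
f_1={}_2F_1(\tfrac1{12},\tfrac1{12};\tfrac23;J),\qquad
f_2={}_2F_1(\tfrac5{12},\tfrac5{12};\tfrac43;J).
\]
The solution $(z-\bar\rho)\eta^2$ is invariant under the stabilizer of $\rho$, so it is a multiple of $f_1$. The solution $(z-\rho)\eta^2$ vanishes at $\rho$, so it is a multiple of $J^{1/3}f_2$. Since $|z-\bar\rho|^2-|z-\rho|^2=2\sqrt3\,y$, for $|J|<1$ we obtain
\[
e^{-g_1(z)/6}=y|\eta(z)|^4=a\,\big(|f_1|^2-b\,|j|^{2/3}|f_2|^2\big)
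\]
with constants $a$ and $b$. The Chowla--Selberg formula gives $a$, and letting $z\to\rho$ in (\ref{jprime}) then gives $b$:
\[
a=\frac{3\,\Gamma(1/3)^6}{32\pi^4}=0.3557527\ldots,\qquad
b=\frac1{3072\,\pi^2a^2}=0.00026060\ldots
\]
On $|j|=1$, the power series show that $|f_1|^2$ is within $10^{-8}$ of $1+\mathrm{Re}(j)/82944$, and that $|f_2|^2$ is within $2\cdot10^{-4}$ of $1$. Hence $M_1$ is within $10^{-6}$ of
\[
-6\log a-6\log\Big(1-\frac1{82944}-b\Big)=6.202751\ldots
\]
Finally, $c_0=-0.551646\ldots$
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The Green function is singular, so (\ref{CS}) does not bound $T_NG$ pointwise. It does give a bound on one side.

\begin{proposition}\label{smoothing}
Let $s\ge2$ be an integer, and set $\Lambda=s(s-1)$. If $|j(z)|=|j(w)|=1$, then
\[
-T_NG(z,w)\le\frac6\Lambda+\theta_N\Big(6.64+\frac6\Lambda+\sum_{m=1}^{s-1}\frac1m\Big).
\]
\end{proposition}

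\begin{proof}
Let $Q_{s-1}$ be the Legendre function of the second kind. It is positive on $(1,\infty)$, and
\[
Q_{s-1}(\cosh r)=-\log(r/2)-\sum_{m=1}^{s-1}\frac1m+o(1)\qquad(r\to0).
\]
The kernel of $6(\LL+\Lambda)^{-1}$ with respect to $\mu$ is
\[
G_s(z,w)=\sum_{\beta\in\Gamma}Q_{s-1}\big(\cosh\mathrm{dist}(z,\beta w)\big)>0 .
\]
The singularities of $G$ and $G_s$ cancel, so $R=G-G_s+6/\Lambda$ is continuous. It is the kernel of the nonnegative operator that kills the constants and equals $6\Lambda\,\LL^{-1}(\LL+\Lambda)^{-1}$ on $L^2_0$. Applying (\ref{CS}) to approximations of $\delta_w$ and $\delta_z$ gives
\[
|T_NR(z,w)|\le\theta_N\,R(z,z)^{1/2}R(w,w)^{1/2}.
\]

To bound $R(z,z)$ from above, discard the terms of $G_s$ with $\beta\ne1$. For $|j(z)|=1$ this yields
\[
R(z,z)\le-\log\big(2y|j'(z)|\big)+2g_1(z)+c_0+\frac6\Lambda+\sum_{m=1}^{s-1}\frac1m .
\]
By Lemma \ref{numerics}, the sum of the first three terms is at most
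\[
-\log\big(4\pi\sqrt{1727}\big)+M_1/6+C_1<6.64 .
\]
The proposition now follows from $G\ge R-6/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume $N\ge2$, and define $\varepsilon_N$ by
\[
\log|\Phi_N|_\T=\psi(N)\big(6\log N-12\lambda_N+C_1+\varepsilon_N\big).
\]
Lemma \ref{identity} and Proposition \ref{smoothing}, with $s=N$, give
\[
\varepsilon_N\le O(N^{-2}+\theta_N\log N).
\]

For the lower bound, choose $z_0$ with $|j(z_0)|=1$ and $g_1(z_0)=M_1$. Let $r=1/(4N)$, and consider the disc in the $j$-plane with center $(1-r)j(z_0)$ and radius $r$. Write its normalized Lebesgue measure as $f\,d\mu$. Then $f$ is bounded with compact support, and
\[
\int g_1f\,d\mu=M_1+O(1/N),\qquad\langle\mathbf Gf,f\rangle=O(\log N).
\]
The disc is contained in the closed unit disc. By the maximum principle, $|\Phi_N|\le|\Phi_N|_\T$ on its square. Integrating Lemma \ref{identity} against $f(z)f(w)$ and using (\ref{CS}), we find
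\[
\varepsilon_N\ge-\langle T_N\mathbf Gf,f\rangle-O(1/N)\ge-O(N^{-1}+\theta_N\log N).
\]
The asymptotic formula follows from (\ref{torus}) and (\ref{gap}).

For a prime $\ell$ we have $\psi(\ell)(6\log\ell-12\lambda_\ell)=6(\ell-1)\log\ell$, which gives the stated limit. If $\ell>10^5$, then $\theta_\ell<0.01205$ by (\ref{gap}). Proposition \ref{smoothing} with $s=21$ gives
\[
\varepsilon_\ell<0.0143+0.01205\cdot10.26<0.14 .
\]
As $C_1+0.14<12$, we conclude that
\[
h(\Phi_\ell)<6(\ell-1)\log\ell+12(\ell+1)<6\ell\log\ell+12\ell .\qedhere
\]
\end{proof}

\section{Heights on the Siegel threefold}\label{s:heights}

From now on $\Gamma=\Sp_4(\Z)$. We attach a Laurent polynomial to every modular form of even weight, and explain how its content and its maximum on $\T$ are read off from the form.

\subsection{Igusa's coordinates}

Igusa \cite{Igu60} describes the coarse moduli scheme over $\Z$ of curves of genus two in terms of the $J_{2i}$, which satisfy $J_2J_6=J_4^2+4J_8$. By his description, the open subscheme on which $J_2$ is invertible is
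\[
U=\mathrm{Spec}\,\Z[x_1,x_2,x_3,x_3^{-1}].
\]
The Torelli map identifies $U(\C)$ with the subset of $\Gamma\backslash\HH_2$ where $\chi_{10}\chi_{12}\ne0$; see \cite{Igu67}. The ring of modular forms of even weight is a polynomial ring on four generators, of weights $4$, $6$, $10$, and $12$; see \cite{Igu62}.

A modular form $F$ of even weight $k$ therefore determines
\[
P_F=F\cdot(\chi_{10}/\chi_{12})^{k/2}\in\C[x_1,x_2,x_3,x_3^{-1}].
\]
Writing $F$ in terms of the generators shows that the exponents in $P_F$ are $O(k)$. By the definition of $g_2$,
\begin{equation}\label{PF}
\log|P_F|=\log\|F\|+k\,g_2 .
\end{equation}

\begin{lemma}\label{content}
If the Fourier coefficients of $F$ are coprime integers, then so are the coefficients of $P_F$.
\end{lemma}

\begin{proof}
The moduli stack $\mathcal A_2$ is smooth over $\Z$ with geometrically irreducible fibers. By the $q$-expansion principle \cite[Chapter V]{FC90}, the forms $F$, $\chi_{10}$, and $\chi_{12}$ extend to sections of powers of the Hodge bundle on $\mathcal A_2$, and none of them vanishes along a fiber. Thus $P_F$ is defined over $\Q$, and is a unit at the generic point of $\mathcal A_{2,\F_p}$ for every prime $p$.

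The stack of genus two curves over $\F_p$ dominates both $\mathcal A_{2,\F_p}$ and $U_{\F_p}$. Hence $P_F$ is a unit at the generic point of $U_{\F_p}$. This means that the minimum of the $p$-adic valuations of its coefficients is $0$.
\end{proof}

\subsection{Maxima on tori}\label{ss:psh}

We will use two standard facts \cite[Theorem 4.1.9]{Hor90}. Let $v_n$ be plurisubharmonic functions on a domain.
\begin{enumerate}
\item Suppose the $v_n$ are locally uniformly bounded above. Then either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_\loc$ to a plurisubharmonic function.
\item If $v_n\to v$ in $L^1_\loc$ with $v$ plurisubharmonic, then $\limsup_n\max_Kv_n\le\max_Kv$ for every compact set $K$.
\end{enumerate}
For a torus, the second fact can be sharpened.

\begin{lemma}\label{psh}
If $v_n$ and $v$ are plurisubharmonic on $(\C^\times)^r$, and $v_n\to v$ in $L^1_\loc$, then $\max_\T v_n\to\max_\T v$.
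\end{lemma}

\begin{proof}
Only the lower bound needs proof. For $\tau\in\R^r$, let $m_n(\tau)$ be the maximum of $v_n$ on the torus $|x_i|=e^{\tau_i}$. It is a convex function of $\tau$. By (2), there is a $B$ such that $m_n\le B$ on the unit ball for all large $n$.

Let $M=\max_\T v$, and fix $0<\delta<1$. Choose a small ball, centered at a point of $\T$ where $v=M$, on which $|\tau|\le\delta$. The average of $v$ over this ball is at least $M$. For large $n$ there is therefore a $\tau_n$ with $|\tau_n|\le\delta$ and $m_n(\tau_n)\ge M-\delta$. Convexity gives
\[
M-\delta\le(1-\delta)\,m_n(0)+\delta\,m_n(\tau_n/\delta)\le(1-\delta)\,m_n(0)+\delta B .
\]
Let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

The uniformization of $U(\C)$ by an open subset of $\HH_2$ is an open holomorphic map, so it has locally bounded Jacobian. Consequently, $\Gamma$-invariant functions that converge in $L^1_\loc(\HH_2)$ also converge in $L^1_\loc(U(\C))$.

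\section{Borcherds products and Humbert surfaces}\label{s:humbert}

Throughout \S\ref{s:humbert}, $D$ is the discriminant of a real quadratic field. We show that the norm of the Borcherds product vanishing on the Humbert surface of invariant $D$ is asymptotically constant on the logarithmic scale.

\subsection{The product expansion}

For $\mathbf v=(a,b,c,d,e)\in\R^5$ set $Q(\mathbf v)=b^2-4ac-4de$. If $Q(\mathbf v)>0$, the equation
\begin{equation}\label{relation}
az_1+bz_2+cz_3+d(z_2^2-z_1z_3)+e=0,\qquad
Z=\begin{pmatrix}z_1&z_2\\z_2&z_3\end{pmatrix},
\end{equation}
defines a smooth divisor $\HH_2(\mathbf v)\subset\HH_2$. The preimage of the Humbert surface is the union of these divisors over all $\mathbf v\in\Z^5$ with $Q(\mathbf v)=D$.

There is a weakly holomorphic Jacobi form $\sum c(4n-r^2)q^n\zeta^r$ of weight $0$ and index $1$, with integer coefficients, such that $c(-D)=1$ and $c(m)=0$ for all other $m<0$. Indeed, in the notation of \cite{EZ85}, it is a $\Z[j]$-linear combination of $\phi_{12,1}/\Delta$ and $E_4^2E_{4,1}/\Delta$. Pairing it with the Eisenstein series of weight $5/2$ gives $c(0)=-120L(-1,\chi_D)=2k_D$; compare \cite{vdG82,Kud03}.

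Call a positive definite matrix $Y$ \emph{generic} if $\tr(TY)\neq0$ for every nonzero $T\in\Sym_2(\Q)$. Almost every $Y$ is generic. The following is \cite[Theorem 13.3]{Bor98}, applied to the form above; see also \cite{GN98}.

\begin{theorem}[Borcherds]\label{borcherds}
There is a holomorphic function $\Psi_D$ on $\HH_2$ with the following properties.
\begin{enumerate}
\item $\Psi_D^4$ is a modular form for $\Gamma$ of even weight $4k_D$ and trivial character.
\item The divisor of $\Psi_D$ is $\sum\HH_2(\mathbf v)$, where the sum is over all $\mathbf v\in\Z^5/\{\pm1\}$ with $Q(\mathbf v)=D$.
\item For every generic $Y_0$ there are a $\varrho\in\Sym_2(\Q)$ and a constant $\kappa$ of absolute value $1$ such that
\[
\Psi_D(Z)=\kappa\,e(\tr\varrho Z)\prod_{\tr(TY_0)>0}\big(1-e(\tr TZ)\big)^{c(4\det T)}
\]
whenever $\mathrm{Im}(Z)$ is a sufficiently large multiple of $Y_0$. The product is over half-integral symmetric matrices $T$, and converges absolutely.
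\end{enumerate}
\end{theorem}

Rescale $\Psi_D$ so that $\kappa=1$ for one choice of $Y_0$. The Fourier coefficients of $\Psi_D^4$ are then integers, and one of them is $1$. The only divisors along which $\HH_2\to\Gamma\backslash\HH_2$ ramifies are those of invariants $1$ and $4$; see \cite{vdG82}. Lemma \ref{content} therefore implies that
\begin{equation}\label{humbert poly}
P_{\Psi_D^4}=\pm x_3^m\,H_D^4\qquad\text{for some }m\in\Z .
\end{equation}

\subsection{Averages along horospheres}

Define
\[
A_D(Y)=\int_{\Sym_2(\R)/\Sym_2(\Z)}\log|\Psi_D(X+iY)|\,dX .
\]
This is a plurisubharmonic function of $Y$ alone, so it is convex and continuous. For $d\ge1$, let $N(d)$ be the number of triples
\[
(a,b,c)\in\Z/d\Z\times\Z/2d\Z\times\Z/d\Z\quad\text{with}\quad b^2-4ac\equiv D\pmod{4d}.
\]
Set $\phi(s)=1-\frac32s+\frac12s^3$ for $0\le s\le1$, and $\phi(s)=0$ for $s>1$. Finally, set
\[
B_D(y)=\frac{\pi^2}{3}D^{3/2}\sum_{d\ge1}\frac{N(d)}{d^3}\,\phi\Big(\frac{2dy}{\sqrt D}\Big).
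\]

\begin{proposition}\label{jensen}
If $Y_0$ is generic with $\det Y_0=1$, then for every $y>0$
\[
A_D(yY_0)=-2\pi y\tr(\varrho Y_0)+B_D(y).
\]
\end{proposition}

\begin{proof}
For large $y$ we have $B_D(y)=0$, and the formula follows from the product expansion. It remains to show that both sides have the same second derivative in $y$, in the sense of distributions.

Write $X=xY_0+W$ with $\tr(Y_0^{-1}W)=0$. The plane of such $W$ has a Euclidean norm given by $|W|^2=-\det W$, and
\[
\det(zY_0+W)=z^2-|W|^2,\qquad dX=2\,dx\,dW .
\]
These identities are immediate for $Y_0=1$, and follow in general by $\mathrm{SL}_2(\R)$-invariance. For fixed $W$, the function $z\mapsto\Psi_D(zY_0+W)$ is holomorphic and not identically zero on $\HH$. We locate its zeros.

Since $Y_0$ is generic, the relations (\ref{relation}) with $d=0$ contribute none. Replacing $\mathbf v$ by $-\mathbf v$ if necessary, we may assume $d>0$. Then (\ref{relation}) becomes
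\[
\det(Z-S)=-R_d^2,\qquad\text{where}\quad
S=\frac1d\begin{pmatrix}c&-b/2\\-b/2&a\end{pmatrix},\quad R_d=\frac{\sqrt D}{2d}.
\]
For a given $d$, the matrices $S$ that occur form $N(d)$ cosets of $\Sym_2(\Z)$. Write $S=x_SY_0+W_S$. The relation contributes a simple zero at
\[
z=x_S+i\sqrt{R_d^2-|W-W_S|^2}
\]
if $|W-W_S|<R_d$, and contributes no zero in $\HH$ otherwise.

Choose $f\in C_c^\infty(0,\infty)$, and choose $\omega\in C_c^\infty(\Sym_2(\R))$ whose translates under $\Sym_2(\Z)$ sum to $1$. On each line $z=x+iy$, the distribution $(\partial_x^2+\partial_y^2)\log|\Psi_D|$ is $2\pi$ times the counting measure of the zeros. Pair this identity with $\omega(X)f(y)$, and integrate over $W$. The translates of $\partial_x^2\omega$ sum to $0$, so unfolding gives
\begin{align*}
\int_0^\infty A_D(yY_0)f''(y)\,dy
&=4\pi\sum_{d\ge1}N(d)\int_{|W|<R_d}f\Big(\sqrt{R_d^2-|W|^2}\Big)\,dW\\
&=8\pi^2\sum_{d\ge1}N(d)\int_0^{R_d}y\,f(y)\,dy .
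\end{align*}
On the other hand, $B_D(y)=\frac{8\pi^2}3\sum_dN(d)R_d^3\,\phi(y/R_d)$. The function $\phi$ is continuously differentiable, with $\phi''(s)=3s$ for $s<1$. Hence $B_D$ has the same second derivative.
\end{proof}

\subsection{The main term}

Define
\[
\alpha_D=\frac12\log D+\frac{L'(2,\chi_D)}{L(2,\chi_D)}-2\,\frac{\zeta'(4)}{\zeta(4)}+\gamma-\log2-\frac43 .
\]

\begin{proposition}\label{main term}
Locally uniformly in $y>0$, we have
\[
B_D(y)/k_D=\alpha_D-\log y+O(D^{-1/4}).
\]
\end{proposition}

\begin{proof}
Let $q(t)=t^2+Dt+(D^2-D)/4$. Substituting $b=2t+D$ identifies $N(d)$ with the number of solutions of $ac\equiv q(t)$ modulo $d$. In particular, $N$ is multiplicative and $N(p)=p^2+\chi_D(p)p$.

If $p\nmid D$, the quadric $ac=q(t)$ is smooth modulo $p$, so $N(p^r)=p^{2r-2}N(p)$. If $p\mid D$, it has exactly one singular point modulo $p$. This point does not lift modulo $p^2$, because a root of $q$ generates the maximal order of $\Q(\sqrt D)$. Hence $N(p^r)=p^{2r-2}(p^2-1)$ for $r\ge2$. It follows that
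\[
\sum_{d\ge1}\frac{N(d)}{d^{s+2}}=\zeta(s)\,\mathcal E(s),\qquad
\mathcal E(s)=\frac{L(s+1,\chi_D)}{\zeta(2s+2)}=\sum_{n\ge1}\frac{a_n}{n^s},
\]
and the Euler product shows that $|a_n|\le1/n$.

For all $u>0$ we have
\[
\sum_{m\ge1}\frac{\phi(m/u)}m=\log u+\gamma-\frac32+\frac16+O(u^{-1/2}).
\]
Taking $u=\sqrt D/(2y)$, we obtain
\begin{align*}
\sum_{d\ge1}\frac{N(d)}{d^3}\phi(d/u)
&=\sum_{n\ge1}\frac{a_n}n\Big(\log\frac un+\gamma-\frac43+O\big((n/u)^{1/2}\big)\Big)\\
&=\mathcal E(1)\Big(\log u+\gamma-\frac43\Big)+\mathcal E'(1)+O(u^{-1/2}).
\end{align*}
By (\ref{weight}) we have $k_D=\frac{\pi^2}3D^{3/2}\mathcal E(1)$, and $\mathcal E(1)$ is bounded away from $0$ independently of $D$. The claim follows.
\end{proof}

\subsection{Equidistribution}

The next lemma is a well-known consequence of the circle method.

\begin{lemma}\label{equi}
There are bounded real numbers $\sigma_D$ such that
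\[
k_D^{-1}\,dd^c\log|\Psi_D|+\sigma_D\,dd^c\log y\longrightarrow0
\]
as currents on $\HH_2$, when $D\to\infty$.
\end{lemma}

\begin{proof}
The group $\Sp_4(\R)$ acts transitively on the quadric $\{Q=1\}\subset\R^5$, compatibly with its action on the divisors $\HH_2(\mathbf v)$. Let $\nu$ be the Leray measure on this quadric. If $\vartheta$ is a test form of type $(2,2)$ on $\HH_2$, then
\[
w(\mathbf v)=\int_{\HH_2(\mathbf v)}\vartheta
\]
is a smooth function on the quadric. It has compact support, because the vectors $\mathbf v$ satisfying (\ref{relation}) at a given $Z$ form a positive definite subspace that varies continuously with $Z$. By \cite[Theorem 4]{HB96},
\[
\sum_{\substack{\mathbf v\in\Z^5\\Q(\mathbf v)=D}}w\big(\mathbf v/\sqrt D\big)
=\mathfrak S(D)\,D^{3/2}\int w\,d\nu+O(D^{1+\epsilon}).
\]
The singular series $\mathfrak S(D)$ is independent of $w$, and is bounded because $Q$ has five variables.

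The current $\vartheta\mapsto\int w\,d\nu$ is $\Sp_4(\R)$-invariant of type $(1,1)$, and so is a multiple of $dd^c\log y$. Since $k_D\asymp D^{3/2}$, the lemma follows from the Poincar\'e--Lelong formula.
\end{proof}

\begin{theorem}\label{limit}
As $D\to\infty$, we have $k_D^{-1}\log\|\Psi_D\|-\alpha_D\to0$ in $L^1_\loc(\HH_2)$.
\end{theorem}

\begin{proof}
We first find some normalization under which limits exist. Let $f_1,\dots,f_4$ be the generators of the ring of even weight forms, with weights $w_1,\dots,w_4$. Write $\Psi_D^4=\Pi_D(f_1,\dots,f_4)$, and choose $b_D\in\R$ so that
\[
\tilde v_D=\frac1{4k_D}\log|\Pi_D|-b_D
\]
has maximum $0$ on the closed unit polydisc in $\C^4$. By weighted homogeneity, the $\tilde v_D$ are locally uniformly bounded above on $\C^4$. By \S\ref{ss:psh}, every subsequence of them has a further subsequence converging in $L^1_\loc(\C^4)$.

The functions
\[
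v_D=k_D^{-1}\log|\Psi_D|-b_D=\tilde v_D(f_1,\dots,f_4)
\]
are locally uniformly bounded above on $\HH_2$. Suppose a subsequence tended to $-\infty$ locally uniformly. The map $(Z,t)\mapsto(t^{w_i}f_i(Z))_i$ from $\HH_2\times\C^\times$ to $\C^4$ is generically a local isomorphism, so the corresponding $\tilde v_D$ would tend to $-\infty$ uniformly on an open set. This is impossible.

It therefore suffices to prove the theorem along a subsequence for which $v_D$ converges in $L^1_\loc$ to a plurisubharmonic function $v$, and $\sigma_D$ converges to some $\sigma$.

By Lemma \ref{equi}, the function $u=v+\sigma\log y$ is pluriharmonic. It is periodic in $X$, and its average over $X$ is an affine function of $Y$. Let $u_0$ be the constant term of this affine function.

Now average $v_D$ over $X$, and apply the operator $f(Y)\mapsto2f(Y)-f(2Y)$. This operator fixes constants and kills functions that are homogeneous of degree one. By Propositions \ref{jensen} and \ref{main term}, the result is
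\[
\alpha_D-b_D-\log(y/2)+o(1).
\]
The same operations, applied to $v$, give $u_0-\sigma\log(y/2)$. Both operations are continuous on $L^1_\loc$. Hence $\sigma=1$ and $\alpha_D-b_D\to u_0$.

Since $\sigma=1$, the function $u$ is the limit of $k_D^{-1}\log\|\Psi_D\|-b_D$, and so is $\Gamma$-invariant. Write $u=\mathrm{Re}(f)$ with $f$ holomorphic on $\HH_2$. Then $\beta\mapsto f\circ\beta-f$ is a homomorphism $\Gamma\to i\R$, which is trivial because $\Gamma$ has finite abelianization. By Koecher's principle $f$ is a modular form of weight $0$, hence constant. Thus $u=u_0$, and
\[
k_D^{-1}\log\|\Psi_D\|-\alpha_D=(v_D+\log y)-(\alpha_D-b_D)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{limit} and (\ref{PF}),
\[
\frac1{4k_D}\log|P_{\Psi_D^4}|-\alpha_D\longrightarrow g_2
\qquad\text{in }L^1_\loc\big((\C^\times)^3\big).
\]
Lemma \ref{psh} and (\ref{humbert poly}) now give $\log|H_D|_\T=k_D(\alpha_D+M_2+o(1))$. As $H_D$ has $O(k_D^3)$ monomials, the theorem follows from (\ref{torus}).
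\end{proof}

\subsection{A remark on pullbacks}

The constants in Theorems \ref{A} and \ref{B} were computed independently. The embedding $\HH\times\HH\to\HH_2$ gives a way to compare them. What follows is a consistency check, and is not used in any proof.

Setting $z_2=0$ in (\ref{relation}) shows that the Humbert surface pulls back to the sum of the Hecke correspondences of degrees $m=(D-b^2)/4$. This is an instance of the pullback formula for special divisors, which holds on integral models by \cite[\S 6.6]{HM20}. Accordingly, $\Psi_D$ restricts to a product of classical modular polynomials and a power of $\Delta(z_1)\Delta(z_3)$. If we drop the terms $T_NG$ from Lemma \ref{identity}, we are led to expect
\[
k_D\,\alpha_D\approx\sum_b\ \sum_{ad=m}d\,\big(6\log m-12\log a+c_0\big),
\qquad k_D=12\sum_b\ \sum_{ad=m}d .
\]
With the weights $d$, the average of $\log m$ is asymptotically $\log D-5/3$. The average of $-\log a$ is asymptotically the logarithmic derivative of $\zeta(s)L(s,\chi_D)/\zeta(2s)$ at $s=2$. Substituting these values and the definition of $c_0$ gives exactly the formula for $\alpha_D$.

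\section{Siegel modular polynomials}\label{s:siegel}

Keep $\xi=F_1/F_0$ and $k$ as in Theorem \ref{C}, and abbreviate $F^{(t)}=tF_0-F_1$. This is a nonzero modular form for every $t\in\C$.

\subsection{Products of Hecke translates}

The integral symplectic similitudes with multiplier $\ell$ form $n_\ell=(\ell+1)(\ell^2+1)$ cosets $\Gamma\beta$. Choose representatives in block form $\beta=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $\det d>0$. Then $\det d=\ell^2$ for $\ell^3$ of them, $\det d=\ell$ for $\ell^2+\ell$ of them, and $\det d=1$ for the remaining one. Let $T_\ell$ be the operator that averages over these cosets, and define
\[
\mathcal N_\ell(Z,t)=\prod_\beta F^{(t)}(\beta Z).
\]
The automorphy factors $\det d$ are constants, so the coefficients of this polynomial in $t$ are modular forms of weight $kn_\ell$. Let $P_\ell(x_1,x_2,x_3,t)$ be obtained by applying $F\mapsto P_F$ to each coefficient.

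\begin{lemma}\label{norm}
We have $P_\ell=\pm x_3^m\,\Xi_\ell$ for some $m\in\Z$, and
\[
\log|P_\ell|=k(\ell^3-1)\log\ell+n_\ell\big(k\,g_2+T_\ell\log\|F^{(t)}\|\big).
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $F^{(t)}(\beta Z)$ are those of $F^{(t)}$, multiplied by $\ell$-th roots of unity. Hence each factor of $\mathcal N_\ell$ is nonzero modulo every prime of $\Z[e(1/\ell)]$, and so is the product. The Galois group permutes the factors, by replacing $b$ with its multiples prime to $\ell$. The Fourier coefficients of the coefficients of $\mathcal N_\ell$ are therefore coprime integers. By Lemma \ref{content}, the coefficients of $P_\ell$ are coprime integers.

The polynomial $\mathcal N_\ell(Z,\cdot)$ vanishes identically only if $F_0(\beta Z)=F_1(\beta Z)=0$ for some $\beta$. This happens in codimension at least two. The coefficients of $P_\ell$ in $t$ thus have no common factor in $\Z[x_1,x_2,x_3,x_3^{-1}]$, which proves the first claim.

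Since $\det\mathrm{Im}(\beta Z)=(\ell/\det d)^2\det Y$, we have
\[
\|\mathcal N_\ell(Z,t)\|=\prod_\beta(\det d/\ell)^k\,\|F^{(t)}(\beta Z)\|
=\ell^{k(\ell^3-1)}\prod_\beta\|F^{(t)}(\beta Z)\| .
\]
The second claim follows from (\ref{PF}).
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{lemma}\label{integrable}
If $F$ is a nonzero modular form, then $\log\|F\|\in L^1(\Gamma\backslash\HH_2,\mu)$.
\end{lemma}

\begin{proof}
Consider a Siegel set on which $X$ runs over all of $\Sym_2(\R)/\Sym_2(\Z)$. On this set $|F|$ is bounded and $|\log y|=O(\tr Y)$. The average of $\log|F|$ over $X$ is a convex function of $Y$, so it is bounded below by an affine function. The average of $\big|\log\|F\|\big|$ over $X$ is therefore $O(\tr Y)$. This is integrable on the Siegel set against $(\det Y)^{-3}\,dY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Set $I(t)=\int\log\|F^{(t)}\|\,d\mu$. For $t$ in a compact set, the functions $\log\|F^{(t)}\|$ are bounded above by a single integrable function. Hence $I$ is subharmonic on $\C$, and the $L^1$ norm of $\log\|F^{(t)}\|$ is a locally integrable function of $t$.

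By \cite{COU01}, $T_\ell f\to\int f\,d\mu$ in $L^2$ for every $f\in L^2(\Gamma\backslash\HH_2,\mu)$. Each $T_\ell$ is a contraction of $L^1$, so the same holds in $L^1$ for every $f\in L^1$. By Lemma \ref{integrable} and dominated convergence in $t$,
\[
T_\ell\log\|F^{(t)}\|\longrightarrow I(t)\qquad\text{in }L^1_\loc(\HH_2\times\C).
\]
Lemma \ref{norm} now shows that
\[
\frac{\log|P_\ell|-k(\ell^3-1)\log\ell}{n_\ell}\longrightarrow k\,g_2+I
\qquad\text{in }L^1_\loc\big((\C^\times)^4\big).
\]
By Lemma \ref{psh},
\[
\log|\Xi_\ell|_\T=k(\ell^3-1)\log\ell+n_\ell\big(C_\xi+o(1)\big).
\]
The polynomial $\Xi_\ell$ has $O(n_\ell^4)$ monomials, and $n_\ell=\ell^3+O(\ell^2)$. The theorem follows from (\ref{torus}).
\end{proof}

\end{document}
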